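\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{tm}{Theorem}
\newcommand{\cL}{\mathcal L}

\begin{document}

\begin{center}
{\Large\bf Generalized Bochner theorem: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let polynomials $P_n$ of degrees $n=0,1,\dots,N$, with $N$ finite or infinite,
solve a non-degenerate second-order difference equation on an unknown grid
$z(s)$. A theorem of Vinet and Zhedanov states that the grid is then at most
quadratic or $q$-quadratic, and that the $P_n$ are Askey--Wilson polynomials or
limiting cases of them. We give a short proof. For finite $N$, the sum of the
cubes of the steps of the grid must be a cubic polynomial in $z(s)$. For
infinite $N$, all powers of the second difference of $z(s)$ must be rational
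functions of $z(s)$ with one common denominator. Each observation leads in a
few lines to a linear recurrence for the grid. Neither Leonard's theorem nor
the theory of algebraic curves is needed.
\end{abstract}

\section{Introduction}

Monic orthogonal polynomials obey a recurrence
\begin{equation}\label{rec3}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x).
\end{equation}
By Bochner's theorem \cite{Bo}, the only families that are also eigenfunctions
of a second-order differential operator are those of Jacobi, Laguerre, Hermite
and Bessel. The discrete version of the question concerns monic polynomials
$P_n$ of degree $n$ such that
\begin{equation}\label{main}
A(s)P_n(z(s+1))+B(s)P_n(z(s))+C(s)P_n(z(s-1))=\lambda_nP_n(z(s))
\end{equation}
for $n=0,1,\dots,N$. The grid $z(s)$ is unknown, as are the coefficients, and
orthogonality is not assumed.

All quantities are complex, and $z(s)$ is defined on an interval $I$ of
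integers, which we may take to contain $0$ and $1$. A point $s$ is
\emph{interior} if $s\pm1\in I$, and \emph{admissible} if (\ref{main}) is
imposed there. In the finite case $I=\{0,\dots,N\}$ with $N\ge1$, every point
is admissible, and $C(0)=A(N)=0$. In the infinite case $N=\infty$, $I$ is a
half-line or $\mathbb Z$, and every interior point is admissible. If an
endpoint is admissible, the term that would leave $I$ has coefficient zero.
Throughout, we assume that
\begin{equation}\label{nondeg}
\begin{gathered}
z(s)\ne z(s')\ \ (s\ne s'),\qquad \lambda_n\ne\lambda_m\ \ (n\ne m),\\
A(s)C(s)\ne0\ \text{ for interior }s.
\end{gathered}
\end{equation}
The last condition follows from the usual irreducibility condition
$A(s-1)C(s)\ne0$.

The basic solutions are the Askey--Wilson polynomials \cite{AW}. When their
grid is prescribed, they are the only solutions. This was proved by Gr\"unbaum
and Haine \cite{GH} for orthogonal polynomials and by Ismail \cite{Is} in
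general. The grids themselves can be derived from the requirement that divided
differences of polynomials be polynomials \cite{Mag,NSU,Cas}, but that
requirement is not among the hypotheses here. For finite $N$ the problem
reduces to Leonard's theorem \cite{Leo,BI}, which Terwilliger recast in terms
of linear algebra \cite{T1,T2}. Vinet and Zhedanov \cite{VZ} settled the
infinite case. Their theorem says that, for every $N$,
\begin{itemize}
\item[(i)] the grid is at most quadratic or $q$-quadratic;
\item[(ii)] the $P_n$ are at most the Askey--Wilson polynomials on this grid,
that is, Askey--Wilson polynomials or special or limiting cases of them.
\end{itemize}
For finite $N$ their proof invokes Leonard's theorem. For infinite $N$ it
classifies a nonlinear system for $z(s)$ by means of B\'ezout's theorem, arrives
at biquadratic curves with their elliptic grids, and then excludes the unwanted
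ones.

We prove (i) and (ii), in the precise form of Theorems 1 and 2 below, without
any of these steps. The only result quoted in the proof is the difference
equation of the Askey--Wilson polynomials, together with their explicit form.

Some ingredients have earlier sources. Power sums like the $M_k$ of Section 2,
and $2\times2$ determinants formed from them, occur in \cite{VZ}. The cubic of
Section 3 has a counterpart in Terwilliger's derivation of the tridiagonal
relations \cite{T1}. There its degree is bounded by means of the dual
tridiagonal structure, whereas here one application of the difference operator
is enough. The common-denominator argument of Section 4 is the classical one
associated with Fatou's lemma on rational power series \cite{Fa}. The conic of
Section 5 is standard \cite{Mag,NSU,T1}.

\section{Reduction to the moments of the operator}

Subtracting $\lambda_0$ from $B(s)$ and from every $\lambda_n$, we may assume
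that $\lambda_0=0$. Then $\lambda_n\ne0$ for $n\ge1$, and the case $n=0$ of
(\ref{main}) gives $A+B+C=0$. So the left side of (\ref{main}) is the result of
applying the operator
\[
(Lf)(s)=A(s)\,[f(s+1)-f(s)]+C(s)\,[f(s-1)-f(s)]
\]
to $f(s)=P_n(z(s))$. Denote the two steps from $z(s)$ by
\[
h_s=z(s+1)-z(s),\qquad g_s=z(s-1)-z(s).
\]

\begin{lem}
{\rm(a)} If $p$ is a polynomial of degree $m\le N$, then $L$ sends $p(z(s))$ to
$\tilde p(z(s))$, where $\tilde p$ is a polynomial of degree at most $m$. If
$m\ge1$, the degree of $\tilde p$ is exactly $m$.

{\rm(b)} For each $k\ge1$ there is a polynomial $M_k$ of degree at most $k$
such that
\begin{equation}\label{mom}
M_k(z(s))=A(s)h_s^k+C(s)g_s^k
\end{equation}
at all admissible points. The degree of $M_1$ is exactly $1$.
\end{lem}

\noindent{\it Proof.} If $p=\sum\xi_nP_n$, take
$\tilde p=\sum\lambda_n\xi_nP_n$. This proves (a).

Let $k\le N$. The right side of (\ref{mom}) is obtained by applying $L$ to
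$(z(\cdot)-x)^k$, evaluating at $s$, and then putting $x=z(s)$. Hence we may
take
\[
M_k(x)=\sum_{j=0}^k\binom kj(-x)^{k-j}\,\widetilde{x^j}.
\]
In particular $M_1=\lambda_1P_1$. For $k>N$, obtain $M_k$ by interpolation at
the $N+1$ grid points. \hfill$\Box$

\medskip
The next two sections show that there are constants $\beta,\gamma$ with
\begin{equation}\label{grid}
z(s+1)+z(s-1)=\beta z(s)+\gamma\qquad\text{for all interior }s.
\end{equation}

\section{Finite-dimensional case}

If $N\le2$, there is at most one interior point and (\ref{grid}) is trivial.
Let $N\ge3$, and let $p$ be the polynomial of degree at most $N$ with
\[
p(z(s))=h_0^3+h_1^3+\dots+h_{s-1}^3,\qquad s=0,\dots,N.
\]
Since $g_s=-h_{s-1}$, we have
\begin{equation}\label{cube}
p(y)-p(x)=(y-x)^3
\end{equation}
whenever $x,y$ are neighbouring grid points, in either order. Therefore
$\tilde p$ and $M_3$ agree at all $N+1$ grid points, and so $\tilde p=M_3$. By
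Lemma 1(a), $p$ has degree at most $3$, say $p=p_3x^3+p_2x^2+p_1x+p_0$.

Dividing (\ref{cube}) by $y-x$ gives
\[
(y-x)^2=p_3(x^2+xy+y^2)+p_2(x+y)+p_1.
\]
Put $x=z(s)$ with $s$ interior. Subtract the equation for $y=z(s-1)$ from the
one for $y=z(s+1)$, and divide by $z(s+1)-z(s-1)$. The result is
\[
(1-p_3)\,[z(s+1)+z(s-1)]=(2+p_3)\,z(s)+p_2.
\]
If $p_3=1$, this forces $z(1)=z(2)=-p_2/3$, contrary to (\ref{nondeg}). Thus
$p_3\ne1$, and (\ref{grid}) follows.

\section{Infinite-dimensional case}

Fix an interior point $s$, and write $A,C,h,g$ for $A(s),C(s),h_s,g_s$. By
(\ref{mom}), for $j,l\ge0$ we have, at $x=z(s)$,
\[
M_{j+3}M_{l+1}-M_{j+2}M_{l+2}=AC\,hg\,(h-g)\,(h^{j+1}g^l-g^{j+1}h^l).
\]
Summing with binomial coefficients, we see that the polynomial
\[
D_k=\sum_{j+l=k}\binom kj\,(M_{j+3}M_{l+1}-M_{j+2}M_{l+2}),
\qquad \deg D_k\le k+4,
\]
satisfies
\begin{equation}\label{Dk}
D_k(z(s))=AC\,hg\,(h-g)^2\,(h+g)^k.
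\end{equation}
By (\ref{nondeg}), $D_0(z(s))\ne0$. So the rational function $R=D_1/D_0$ takes
the value $h_s+g_s$ at $z(s)$ for every interior $s$. Since there are
infinitely many such points, (\ref{Dk}) gives the identity
\[
D_0R^5=D_5.
\]
A finite pole of $R$ would be a pole of $R^5$ of order at least $5$, which
$D_0$, of degree at most $4$, cannot cancel. Hence $R$ is a polynomial. Its
degree is at most $1$, because $\deg D_5\le9$. Now
\[
z(s+1)-2z(s)+z(s-1)=h_s+g_s=R(z(s)),
\]
which is (\ref{grid}).

Solving this linear recurrence, we obtain assertion (i).

\begin{tm}
For finite or infinite $N$, equation {\rm(\ref{main})} and conditions
{\rm(\ref{nondeg})} imply {\rm(\ref{grid})}. Consequently, for some constants
$c_0,c_1,c_2$,
\begin{align}
z(s)&=c_0+c_1q^s+c_2q^{-s} &&\text{if }\beta=q+q^{-1}\ne\pm2,\label{qgrid}\\
z(s)&=c_0+c_1s+c_2s^2 &&\text{if }\beta=2,\notag\\
z(s)&=c_0+(-1)^s(c_1+c_2s) &&\text{if }\beta=-2.\notag
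\end{align}
\end{tm}

\noindent{\it Remark.} The third grid is printed in \cite{VZ} as $(-1)^s$ times
a quadratic. The expression above is the general solution for $\beta=-2$.

\section{Identification of the polynomials}

We use the following facts from \cite{AW} and \cite[Section 14.1]{KLS}. Put
$e=a_1a_2a_3a_4$ and $w=t+t^{-1}$. The Askey--Wilson polynomial
\[
W_n(w)=\frac{(a_1a_2,a_1a_3,a_1a_4;q)_n}{a_1^n}\;
{}_4\phi_3\!\left(\begin{matrix}q^{-n},\,eq^{n-1},\,a_1t,\,a_1/t\\
a_1a_2,\,a_1a_3,\,a_1a_4\end{matrix};q,q\right)
\]
is a polynomial in $w$, the $a_i$ and $q^{\pm1}$, of the form
$(eq^{n-1};q)_n\,w^n+\text{lower powers of }w$. The function
$y(t)=W_n(t+t^{-1})$ is an eigenfunction of the operator
\begin{equation}\label{AWop}
y(t)\longmapsto V(t)\,[y(qt)-y(t)]+V(1/t)\,[y(t/q)-y(t)],
\end{equation}
where
\begin{equation}\label{V}
V(t)=\frac{Q(t)}{(1-t^2)(1-qt^2)},\qquad Q(t)=\kappa\prod_{i=1}^4(1-a_it),
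\end{equation}
with eigenvalue $\kappa(q^{-n}-1)(1-eq^{n-1})$. These are algebraic identities,
so they hold for all complex $a_i$ and all $q\ne0$.

\medskip
We first write $L$ in a form common to all grids. Extend $z(s)$ to $\mathbb Z$
by (\ref{grid}), and put
\[
F(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\delta,
\]
with $\delta$ chosen so that $F(z(0),z(1))=0$. The polynomial $F$ is symmetric,
and
\[
F(x,y)-F(x,y')=(y-y')(y+y'-\beta x-\gamma).
\]
So (\ref{grid}) gives $F(z(s),z(s\pm1))=0$ for all $s$. Moreover,
\begin{equation}\label{step}
F(x,x+h)=h^2-\rho(x)h+\omega(x),
\end{equation}
where $\rho(x)=(\beta-2)x+\gamma$ and $\omega(x)=(2-\beta)x^2-2\gamma x-\delta$.
Define polynomials $m_k$ and an operator $\cL$ on $\mathbb C[x]$ by
\begin{equation}\label{L}
\begin{gathered}
m_1=M_1,\qquad m_2=M_2,\qquad m_{k+2}=\rho\,m_{k+1}-\omega\,m_k,\\
\cL=\sum_{k\ge1}\frac{m_k(x)}{k!}\frac{d^k}{dx^k}.
\end{gathered}
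\end{equation}
Then $\deg m_k\le k$, so $\cL$ is triangular in the monomial basis.

At $x=z(s)$, both $h_s$ and $g_s$ are roots of (\ref{step}). By induction,
$m_k(z(s))=A(s)h_s^k+C(s)g_s^k$ for all $k\ge1$ and all admissible $s$. By
Taylor's formula, $L$ therefore sends $p(z(s))$ to $(\cL p)(z(s))$ for every
polynomial $p$. For $n\le N$, the polynomial $\cL P_n-\lambda_nP_n$ has degree
at most $n$ and more than $n$ zeros, so $\cL P_n=\lambda_nP_n$. The $\lambda_n$
are thus the diagonal entries of $\cL$. Expanding $x^n$ in $P_0,\dots,P_n$, we
get
\begin{equation}\label{proj}
P_n=\Bigl(\prod_{k<n}\frac{\cL-\lambda_k}{\lambda_n-\lambda_k}\Bigr)x^n.
\end{equation}

The grid, the polynomial $F$ and the operator $\cL$ can be built in this way
from any data $\beta,\gamma,z(0),z(1),M_1,M_2$ with $\deg M_1=1$ and
$\deg M_2\le2$. Whenever the diagonal entries $\lambda_0,\dots,\lambda_n$ of
$\cL$ are distinct, (\ref{proj}) is its unique monic eigenpolynomial of
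degree $n$.

If $\beta=q+q^{-1}\ne\pm2$, the grid is (\ref{qgrid}) with
$c_0=\gamma/(2-\beta)$. Put $E=\gamma^2+(2-\beta)\delta$. Direct substitution
gives
\begin{equation}\label{uv}
F(c_0+u+v,\;c_0+qu+v/q)=\frac{E}{\beta-2}-(\beta^2-4)\,uv.
\end{equation}
The left side vanishes for $u=c_1$, $v=c_2$. Hence $c_1c_2\ne0$ if and only if
$E\ne0$.

\begin{lem}
Take any data with $\beta\ne\pm2$ and $E\ne0$, and let $r^2=c_1c_2$. After
replacing $(q,c_1,c_2)$ by $(q^{-1},c_2,c_1)$ if necessary, there are
$a_1,\dots,a_4$ such that, whenever $\lambda_0,\dots,\lambda_n$ are distinct,
the polynomial {\rm(\ref{proj})} is
\begin{equation}\label{PW}
P_n(x)=\frac{r^n}{(eq^{n-1};q)_n}\,W_n\Bigl(\frac{x-c_0}{r}\Bigr).
\end{equation}
\end{lem}

\noindent{\it Proof.} Put $X(t)=c_0+r(t+t^{-1})$, so that $z(s)=X(t_s)$ with
$t_s=c_1q^s/r$. Put also
\[
h(t)=X(qt)-X(t),\qquad g(t)=X(t/q)-X(t)=h(1/t).
\]
By (\ref{uv}) with $uv=r^2$, both $h(t)$ and $g(t)$ are roots of (\ref{step})
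at $x=X(t)$. Define
\begin{equation}\label{Vdef}
V(t)=\frac{M_2(X)-gM_1(X)}{h\,(h-g)}.
\end{equation}
Then $m_k(X)=V(t)h^k+V(1/t)g^k$ for $k=1,2$, and hence, by (\ref{L}), for all
$k$. By Taylor's formula, $\cL$ acts on $y(t)=p(X(t))$ as the operator
(\ref{AWop}) with this $V$. Since
\[
h\,(h-g)=\frac{r^2(1-q)(1-q^2)}{q^2t^2}\,(1-t^2)(1-qt^2),
\]
we have $V(t)=Q(t)/[(1-t^2)(1-qt^2)]$, where $Q(t)$ is a constant multiple of
$t^2[M_2(X)-gM_1(X)]$. This is a polynomial $Q_0+Q_1t+\dots+Q_4t^4$.

Taking $p=x^n$ and letting $t\to\infty$, we find
\[
\lambda_n=Q_4q^{-1}(q^n-1)+Q_0(q^{-n}-1).
\]
Now $\lambda_1$ is the leading coefficient of $M_1$, so $Q_0$ and $Q_4$ are not
both zero. The replacement in the statement amounts to
$(q,t)\to(q^{-1},t^{-1})$, and it changes $Q(t)$ into $q^{-1}t^4Q(1/t)$. We may
therefore assume $Q_0\ne0$. Then $Q$ factors as in (\ref{V}), with $\kappa=Q_0$
and with some $a_i$ possibly zero. Thus $\cL$ is the Askey--Wilson operator.
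Finally,
\[
\lambda_n-\lambda_k=\kappa\,(q^{-n}-q^{-k})(1-eq^{n+k-1}),\qquad 0\le k<n,
\]
shows that $(eq^{n-1};q)_n\ne0$. The right side of (\ref{PW}) is a monic
eigenpolynomial of degree $n$, so it equals $P_n$. \hfill$\Box$

\medskip
Return to our solution of (\ref{main}). If its grid is (\ref{qgrid}) with
$c_1c_2\ne0$, Lemma 2 applies directly. Suppose in addition that $N$ is finite.
By (\ref{mom}), the conditions $A(N)=0$ and $C(0)=0$ make the numerator of
(\ref{Vdef}) vanish at $t=t_N$ and at $t=1/t_0$. These two roots of $Q$ are
distinct, because $z(N)\ne z(0)$. So we can take $a_1=t_0$ and $a_2=1/t_N$.
Then $a_1a_2=q^{-N}$, which is the truncation that defines the $q$-Racah
polynomials.

For any other grid, let $\beta$ vary while $\gamma,z(0),z(1),M_1,M_2$ stay
fixed. Then $\delta$, $E$, each $z(s)$ and each matrix entry of $\cL$ are
polynomials in $\beta$. The polynomial $E$ is not zero. Indeed $E(2)=\gamma^2$,
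and if $\gamma=0$, then $E'(2)=-(z(1)-z(0))^2\ne0$. Hence Lemma 2 applies for
all but finitely many $\beta$. For each fixed $n\le N$, the entries
$\lambda_0,\dots,\lambda_n$ remain distinct near the original value of $\beta$,
so the coefficients of (\ref{proj}) are continuous there. This proves
assertion (ii).

\begin{tm}
Assume {\rm(\ref{main})} and {\rm(\ref{nondeg})}. If the grid is
{\rm(\ref{qgrid})} with $c_1c_2\ne0$, then the $P_n$ are the Askey--Wilson
polynomials {\rm(\ref{PW})}, and for finite $N$ they are $q$-Racah polynomials.
On every other grid of Theorem {\rm1}, the $P_n$ are coefficientwise limits of
a one-parameter family of polynomials {\rm(\ref{PW})}, whose grids converge
pointwise to $z(s)$.
\end{tm}

\section{Concluding remarks}

The equation itself is explicit on every grid. Solving (\ref{mom}) for $k=1,2$
gives, at interior points,
\[
A(s)=\frac{M_2(z(s))-g_sM_1(z(s))}{h_s(h_s-g_s)},\qquad
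C(s)=\frac{M_2(z(s))-h_sM_1(z(s))}{g_s(g_s-h_s)}.
\]
These are the coefficients of the difference equation of hypergeometric type
of \cite{NSU}. Putting $\rho=\omega=0$ in (\ref{L}) gives Bochner's operator
$\frac12M_2\,d^2/dx^2+M_1\,d/dx$.

Orthogonality played no part in the proof. The recurrence (\ref{rec3}), for
$n<N$, passes from the Askey--Wilson polynomials to their limits. In the
irreducible finite case, $L$ is symmetric for the weights defined by $\mu_0=1$
and $\mu_sA(s)=\mu_{s+1}C(s+1)$, so the $P_n$ are orthogonal on the grid. In
the infinite case, however, the $u_n$ may vanish. For example, $z(s)=2^s$ on
$\mathbb Z$ with $A=C=1$ satisfies all the hypotheses and gives $P_n=x^n$. The
limiting cases in Theorem 2 must therefore be allowed to include such
degenerate families.

Finally, each proof of (\ref{grid}) uses only part of the hypotheses. Section 3
does not use irreducibility. Section 4 does not use the distinctness of the
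eigenvalues, and it needs (\ref{main}) only for $n\le8$.

\begin{thebibliography}{99}

\bibitem{AW} R.~Askey and J.~Wilson, {\it Some basic hypergeometric orthogonal
polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. {\bf 54}
(1985), no.~319.

\bibitem{BI} E.~Bannai and T.~Ito, {\it Algebraic Combinatorics I: Association
Schemes}, Benjamin/Cummings, 1984.

\bibitem{Bo} S.~Bochner, {\it \"Uber Sturm-Liouvillesche Polynomsysteme},
Math. Z. {\bf 29} (1929), 730--736.

\bibitem{Cas} K.~Castillo, {\it Half-step-invariant sets, admissible maps, and
classical orthogonal polynomials}, arXiv:2605.27542 (2026).

\bibitem{Fa} P.~Fatou, {\it S\'eries trigonom\'etriques et s\'eries de Taylor},
Acta Math. {\bf 30} (1906), 335--400.

\bibitem{GH} F.~A.~Gr\"unbaum and L.~Haine, {\it The $q$-version of a theorem
of Bochner}, J. Comput. Appl. Math. {\bf 68} (1996), 103--114.

\bibitem{Is} M.~E.~H.~Ismail, {\it A generalization of a theorem of Bochner},
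J. Comput. Appl. Math. {\bf 159} (2003), 319--324.

\bibitem{KLS} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw, {\it Hypergeometric
Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{Leo} D.~A.~Leonard, {\it Orthogonal polynomials, duality and
association schemes}, SIAM J. Math. Anal. {\bf 13} (1982), 656--663.

\bibitem{Mag} A.~P.~Magnus, {\it Associated Askey--Wilson polynomials as
Laguerre--Hahn orthogonal polynomials}, Lecture Notes in Math. {\bf 1329},
Springer, 1988, 261--278.

\bibitem{NSU} A.~F.~Nikiforov, S.~K.~Suslov and V.~B.~Uvarov, {\it Classical
Orthogonal Polynomials of a Discrete Variable}, Springer, 1991.

\bibitem{T1} P.~Terwilliger, {\it Two linear transformations each tridiagonal
with respect to an eigenbasis of the other}, Linear Algebra Appl. {\bf 330}
(2001), 149--203.

\bibitem{T2} P.~Terwilliger, {\it Two linear transformations each tridiagonal
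with respect to an eigenbasis of the other: comments on the split
decomposition}, J. Comput. Appl. Math. {\bf 178} (2005), 437--452.

\bibitem{VZ} L.~Vinet and A.~Zhedanov, {\it Generalized Bochner theorem:
characterization of the Askey--Wilson polynomials}, J. Comput. Appl. Math.
{\bf 211} (2008), 45--56; arXiv:0712.0069.

\end{thebibliography}

\end{document}
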